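\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\DD}{\mathcal D}
\newcommand{\tm}{\widetilde\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Dynamical covering of Bedford--McMullen sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the dynamical covering problem for diagonal expanding maps and Gibbs measures, on the torus and on separated sponges. The multifractal formula known in dimension one fails on the two-torus. The formula conjectured by Ekstr\"om and Persson holds on tori and on separated carpets, but fails for a self-affine measure in dimension three.
\end{abstract}
\maketitle

\section{Introduction and Statements}

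\subsection{Introduction}
The dynamical covering problem asks which points are well approximated by one typical orbit. Fan, Schmeling and Troubetzkoy \cite{FST} introduced it as a counterpart of Dvoretzky's random covering problem and of inhomogeneous Diophantine approximation.

Let $T$ be a map of a compact metric space, let $\mu$ be an invariant probability measure, and put $x_n=T^nx$ for a $\mu$-typical $x$. For $a>0$ let
\[
E_a=\{y:\ \dist(x_n,y)<n^{-1/a}\text{ for infinitely many }n\}.
\]
One wants the Hausdorff dimensions of $E_a$ and of its complement. Taking the $x_n$ independent with law $\mu$ gives the random covering problem.

For the doubling map and a Gibbs measure, the answer was found in \cite{FST}. Let $f_\mu(a)$ be the dimension of the set where $\mu$ has local dimension $a$, and let $a_*$ be the point where $f_\mu$ is largest. Then $\dim_HE_a=a$ for $a\le\dim\mu$, and
\begin{equation}\label{eq:FST}
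\dim_HE_a=f_\mu(a)\qquad\text{for }\dim\mu\le a\le a_*.
\end{equation}
The decreasing branch of $f_\mu$ describes the complement. Liao and Seuret \cite{LS} extended this to expanding Markov maps of the interval, Persson and Rams \cite{PR} studied more general interval maps, and Seuret \cite{S} treated independent centres in Markov shifts.

These systems are conformal. For an arbitrary measure and independent centres, Ekstr\"om and Persson \cite{EP} proved lower and upper bounds, which need not agree. They conjectured that
\begin{equation}\label{eq:EP}
\dim_HE_a=\overline F_\mu(a):=\sup_{b\geq0}\big(F_\mu(b)-(b-a)^+\big),
\end{equation}
where $F_\mu(b)$ is the Hausdorff dimension of the set on which the \emph{lower} local dimension of $\mu$ is at most $b$. Thus $\overline F_\mu$ is the least nondecreasing $1$-Lipschitz majorant of $F_\mu$. The range $a<\dim\mu$ is understood in great generality, see \cite{JJMS} for independent centres and \cite{Da} for mixing orbits. General measures are studied further, through hitting probabilities, in \cite{JMS}. To our knowledge, for $a>\dim\mu$ the dimension has not been determined even for Bernoulli measures of the map $(x,y)\mapsto(2x,3y)$.

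The basic nonconformal examples are the carpets of Bedford \cite{B} and McMullen \cite{M} and the sponges of Kenyon and Peres \cite{KP}. Fix integers $2\le N_1\le\dots\le N_d$ and a set $Q\subseteq\prod_i\{0,\dots,N_i-1\}$ with at least two elements. On the torus $\mathbb T^d$, with the maximum metric, let $T=\operatorname{diag}(N_1,\dots,N_d)$. Put
\[
\Sigma=Q^{\mathbb N},\qquad \pi(\xi)=\Big(\sum_{n\ge1}\xi_{n,i}N_i^{-n}\Big)_{i=1}^d,\qquad\Lambda=\pi(\Sigma).
\]
The sponge $\Lambda$ is a \emph{carpet} if $d=2$ and $N_1<N_2$. It is \emph{separated} if, for each $i$, at least one of the digits $0$ and $N_i-1$ does not occur in the $i$th coordinate of $Q$. It has \emph{uniform fibres} if, for each $i$, the projection of $Q$ to the first $i$ coordinates has fibres of equal size over its projection to the first $i-1$ coordinates. The whole torus has uniform fibres.

Our method comes from the solution of the shrinking target problem on carpets by B\'ar\'any and Rams \cite{BR}. They bound the dimension from below with digit distributions that depend on the position and are joined by a slow interpolation. They bound it from above with covers whose scale is chosen according to the digit statistics of each point. Position-dependent Bernoulli measures are also central in the work of Das and Simmons \cite{DS}. In the covering problem the orbit is fixed and the target varies, so we combine this method with hitting estimates of the kind used in \cite{FST}.

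\subsection{Main theorem}
Write $N=N_1$ and take $\log$ to base $N$. Put $\theta_i=1/\log N_i$ and $\theta_{d+1}=0$, so that $1=\theta_1\ge\dots\ge\theta_d>0$. Let $\Upsilon$ be the simplex of probability vectors on $Q$, and let $\nu_p$ be the Bernoulli measure on $\Sigma$ given by $p\in\Upsilon$. The symbol $|_i$ denotes projection to the first $i$ coordinates, for both digits and vectors.

Fix $q\in\Upsilon$ with positive entries. Define
\[
h_i(p)=-\sum_{\alpha\in Q}p(\alpha)\log p|_i(\alpha|_i),\qquad
c_i(p)=-\sum_{\alpha\in Q}p(\alpha)\log q|_i(\alpha|_i),
\]
\[
\dim p=\sum_{i=1}^d(\theta_i-\theta_{i+1})h_i(p),\qquad c(p)=\sum_{i=1}^d(\theta_i-\theta_{i+1})c_i(p).
\]
By \cite{KP}, the measure $\pi_*\nu_p$ is exact dimensional with dimension $\dim p$, and $\dim_H\Lambda=\max_p\dim p$. Let $p_*$ be a maximiser.

A \emph{profile} is a measurable map $P:(0,\infty)\to\Upsilon$. For $t>0$ let
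\[
H_P(t)=\sum_{i=1}^d\int_{\theta_{i+1}t}^{\theta_it}h_i(P(u))\,du,\qquad
C_P(t)=\sum_{i=1}^d\int_{\theta_{i+1}t}^{\theta_it}c_i(P(u))\,du.
\]
The \emph{dimension function} of $P$ is
\[
\DD_a(P,t)=\frac{H_P(t)-\mathbf 1_{\{t\ge1\}}\,(C_P(1)-a)^+}{t}.
\]
Finally, put
\[
\Delta(a)=\sup_P\inf_{t>0}\DD_a(P,t),\qquad g(a)=\max\{\dim p:c(p)\ge a\},\qquad a_{\max}=\max_pc(p).
\]
In the following theorems, $(x_n)$ is either the orbit of a point with law $\mu$ or an independent sequence with law $\mu$.

\begin{theorem}\label{thm:main}
Let $\mu=\pi_*\nu_q$. Almost surely the following hold for all $a>0$.
\begin{enumerate}
\item $\dim_HE_a\ge\Delta(a)$, with equality if $\Lambda$ is separated or has uniform fibres.
\item If $a<a_{\max}$, then $\dim_H(\Lambda\setminus E_a)=g(a)$. If $a>a_{\max}$, then $E_a=\Lambda$.
\end{enumerate}
\end{theorem}

Next, let $\tm$ be a shift-invariant probability measure on $\Sigma$, positive on cylinders, such that
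\begin{equation}\label{eq:QB}
D^{-1}\tm[v]\tm[w]\le\tm[vw]\le D\tm[v]\tm[w]
\end{equation}
for some $D\geq1$ and all finite words $v,w$. Gibbs measures of H\"older potentials have this property. We may regard $\Lambda$ as a sponge with bases $N_i^m$ and digit set $Q^m$. Let $\Delta_m$, $g_m$ and $a_{\max,m}$ be the quantities above for this sponge and the vector $(\tm[w])_{w\in Q^m}$.

\begin{theorem}\label{thm:gibbs}
The limits $\Delta=\lim\Delta_m$, $a_{\max}=\lim a_{\max,m}$ and, on $(0,a_{\max})$, $g=\lim g_m$ exist, and $|\Delta-\Delta_m|\le(\log D)/m$. With these limits, Theorem~\ref{thm:main} holds for $\mu=\pi_*\tm$.
\end{theorem}

\begin{theorem}\label{thm:EP}
\begin{enumerate}
\item Formula \eqref{eq:FST} fails, for every $a\in(\dim\mu,a_*)$, for a fully supported Bernoulli measure of $\operatorname{diag}(2,3)$ on $\mathbb T^2$.
\item Formula \eqref{eq:EP} holds for all measures of Theorem~\ref{thm:gibbs} if $\Lambda$ has uniform fibres or is a separated carpet.
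\item Formula \eqref{eq:EP} fails for a Bernoulli measure on a separated sponge with $d=3$.
\end{enumerate}
\end{theorem}

We claim no priority for the failure of \eqref{eq:EP} in the class of all measures. The point of (3) is that it fails for a self-affine measure, and (2) shows that among separated sponges this does not happen on carpets. For sponges that are neither separated nor have uniform fibres, we prove the upper bound in Theorem~\ref{thm:main}(1) only with approximate cubes in place of balls (Theorem~\ref{thm:symb}).

\section{Symbolic dynamics}\label{sec:symb}

Let $\sigma$ be the shift on $\Sigma$, so that $\pi\circ\sigma=T\circ\pi$. The \emph{cube of level $k$} containing $\xi$ is
\[
R_k(\xi)=\{\xi'\in\Sigma:\ \xi'_{n,i}=\xi_{n,i}\text{ whenever }n\le\theta_ik\}.
\]
It prescribes exactly the first $i$ coordinates at the positions $\theta_{i+1}k<n\le\theta_ik$. Hence
\begin{equation}\label{eq:cube}
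\nu_q(R_k(\xi))=\prod_{i=1}^d\ \prod_{\theta_{i+1}k<n\le\theta_ik}q|_i(\xi_n|_i).
\end{equation}
The set $\pi R_k(\xi)$ has diameter $O(N^{-k})$, and a ball of radius $N^{-k}$ meets the projections of $O(1)$ cubes of level $k$.

If $\Lambda$ is separated and the $i$th digits of two points differ at position $n$, then their distance is at least $N_i^{-n}/(N_i-1)$. In that case, therefore,
\begin{equation}\label{eq:sep}
\dist(\pi\xi,\pi\xi')<N^{-k}/N_d\quad\Longrightarrow\quad\xi'\in R_k(\xi).
\end{equation}

We write $x_n=\pi\omega^n$, where either $\omega^n=\sigma^n\omega$ or the $\omega^n$ are independent. The symbolic covering set is
\[
\Gamma_a=\{\xi\in\Sigma:\ \omega^n\in R_{\lfloor a^{-1}\log n\rfloor}(\xi)\text{ for infinitely many }n\}.
\]
For $a<a'$ we have
\begin{equation}\label{eq:compare}
\pi\Gamma_a\subseteq E_{a'},\qquad\text{and}\qquad E_a\subseteq\pi\Gamma_{a'}\ \text{ if $\Lambda$ is separated.}
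\end{equation}

\begin{theorem}\label{thm:symb}
For every sponge and every measure as in Theorem~\ref{thm:main} or Theorem~\ref{thm:gibbs}, almost surely $\dim_H\pi\Gamma_a=\Delta(a)$ for all $a>0$.
\end{theorem}

To treat Bernoulli and Gibbs measures together, we work under the following hypotheses, with constants $\eta\ge0$ and $\rho>0$.
\begin{itemize}
\item[(A1)] Every $\omega^n$ has law $\tm$, and $\mu=\pi_*\tm$.
\item[(A2)] $N^{-\eta k}\le\tm(R)/\nu_q(R)\le N^{\eta k}$ for every cube $R$ of level $k$.
\item[(A3)] If $A$ is a union of cylinders of length $k$ and $J$ is an interval of positive integers, then
\[
\mathbb P(\omega^n\notin A\text{ for all }n\in J)\le3\exp(-\rho\,\tm(A)\,\#J/k).
\]
\end{itemize}

\begin{lemma}\label{lem:hyp}
Assume \eqref{eq:QB}, and regard $\Lambda$ as a sponge with digit set $Q^m$. Then \textup{(A1)--(A3)} hold with $q=(\tm[w])_{w\in Q^m}$ and $\eta=(\log D)/m$.
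\end{lemma}

\begin{proof}
(A1) is invariance. A cube of level $k$ in the new system is a union of cylinders made of $k$ words of length $m$. By \eqref{eq:QB}, the ratio in (A2) lies between $D^{-k}$ and $D^k=(N^m)^{\eta k}$.

(A3) is clear for independent points. For an orbit, use only the times $n\in J$ that are multiples of $mk$. Conditionally on the first $n$ symbols of $\omega$, the event $\sigma^n\omega\in A$ has probability at least $\tm(A)/D$. These symbols determine the outcomes at the earlier times used. There are at least $\#J/(mk)-1$ such times, so $\rho=1/(Dm)$ works.
\end{proof}

For $\tm=\nu_q$ we take $m=1$ and $\eta=0$. The next lemma is a form of the observation in \cite{FST} that all heavy cylinders are hit.

\begin{lemma}\label{lem:hit}
Let $0<b<a$. For each $k$ let $\mathcal A_k$ be a nonrandom family of at most $(\#Q)^k$ sets, each a union of cylinders of length $k$ with $\tm$-measure at least $N^{-bk}$. Almost surely, for all large $k$, every $A\in\mathcal A_k$ contains a point $\omega^n$ with $N^{ak}/2<n\le N^{ak}$.
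\end{lemma}

\begin{proof}
By (A3), for large $k$ the probability of failure is at most $3(\#Q)^k\exp(-\rho N^{(a-b)k}/(3k))$. This is summable.
\end{proof}

\section{Heuristics}

About $N^{ak}$ of the balls defining $E_a$ have radius at least $N^{-k}$. Consider the points whose digits near position $uk$ have frequencies $P(u)$. They occupy about $N^{kH_P(t)}$ cubes of level $tk$, and each of their cubes of level $k$ has measure about $N^{-kC_P(1)}$.

If $C_P(1)<a$, the orbit visits all these cubes of level $k$. Otherwise it visits a proportion $N^{-k(C_P(1)-a)}$ of them, and every finer level inherits this loss. Thus covering the visited points at level $tk$ gives the bound $\DD_a(P,t)$, and we are free to choose $t$.

For a conformal map the best profile is constant on $(0,1]$, only $t=1$ matters, and one obtains \eqref{eq:FST}. On a sponge, the digit at position $uk$ contributes entropy at each of the levels $uk/\theta_i$. A nonconstant profile can then do better, and the worst level may lie before or after $k$. Formula \eqref{eq:EP} amounts to subtracting the loss from $\inf_tH_P(t)/t$. This is too pessimistic when the entropy that is lost was not needed.

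Section~\ref{sec:ent} contains the counting estimates and the properties of $\DD_a$. The lower bounds are proved in Section~\ref{sec:lb} and the upper bounds in Section~\ref{sec:ub}. We combine them in Section~\ref{sec:rem}. The two counterexamples are in Section~\ref{sec:ex}.

\section{Entropy and piecewise Bernoulli measures}\label{sec:ent}

In this section the constants in $O(\cdot)$ depend only on the sponge and on $q$.

\subsection{Piecewise Bernoulli measures}
We use a version of the measures of \cite{BR} in which the frequencies are exact. Call $p\in\Upsilon$ an \emph{$m$-type} if $mp$ has integer entries. Let $W(p)\subseteq Q^m$ be the set of words with frequencies $p$, and let $W_i(p)$ be its projection to the first $i$ coordinates. Permutations of the positions act transitively on $W(p)$, so each projection $W_{i+1}(p)\to W_i(p)$ has fibres of equal size. The usual multinomial estimate gives
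\begin{equation}\label{eq:type}
m(h_i(p)-\eps_m)\le\log\#W_i(p)\le mh_i(p),\qquad\eps_m=\frac{\#Q\log(m+1)}m.
\end{equation}

Given $m$-types $p^{(0)},p^{(1)},\dots$, put $X=\prod_{j\ge0}W(p^{(j)})\subseteq\Sigma$. Let $\widetilde P$ be the profile equal to $p^{(j)}$ on $(jm,(j+1)m]$. The \emph{coarse cube} $R'_k(\xi)$ prescribes the $i$th coordinate at the first $m\lfloor\theta_ik/m\rfloor$ positions. For $k\geq\lceil m/\theta_d\rceil$ it satisfies
\begin{equation}\label{eq:coarse}
R_k(\xi)\subseteq R_k'(\xi)\subseteq R_{k-\lceil m/\theta_d\rceil}(\xi).
\end{equation}
The coarse cubes meeting $X$ form a tree. Call a tree \emph{homogeneous} if vertices of the same level have the same number of children.

\begin{lemma}\label{lem:tree}
The tree of $X$ is homogeneous and has bounded degrees. The number $Z_k$ of its vertices of level $k$ satisfies
\[
H_{\widetilde P}(k)-\eps_mk-O(m)\le\log Z_k\le k\log\#Q,
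\]
and each of them has $\nu_q$-measure $N^{-C_{\widetilde P}(k)+O(m)}$. If a homogeneous subtree has $Z'_k$ vertices of level $k$, then the projection of its boundary has Hausdorff dimension at least $\liminf_k(\log Z_k')/k$.
\end{lemma}

\begin{proof}
A vertex is a choice of an element of $W_i(p^{(j)})$ for each block $j$, where $i$ is the number of coordinates prescribed on that block. From one level to the next, $i$ changes on at most $d$ blocks. This gives homogeneity and bounded degrees. The two estimates follow from \eqref{eq:type} and the product formula for $\nu_q$. For the last assertion, give each vertex of level $k$ the mass $1/Z'_k$ and apply the mass distribution principle.
\end{proof}

\subsection{Entropy and coverings}
Fix $L\ge1$ and $\gamma\in(0,1)$ with $L/\gamma$ an integer. For $\xi\in\Sigma$ and large $k$, define the \emph{empirical profile} $P_{\xi,k}$ as follows. On $(j\gamma,(j+1)\gamma]\subseteq(0,L]$ it is the frequency vector of the digits $\xi_n$ with $j\gamma k<n\le(j+1)\gamma k$. On $(L,\infty)$ it is $p_*$. The number of such profiles grows polynomially in $k$. Put $\Sigma_k(P)=\{\xi:P_{\xi,k}=P\}$.

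\begin{lemma}\label{lem:count}
For all large $k$ and all $t\le L$, the set $\Sigma_k(P)$ meets at most $N^{k(H_P(t)+O(\gamma))}$ cubes of level $\lfloor tk\rfloor$. Each of them has $\nu_q$-measure $N^{-k(C_P(t)+O(\gamma))}$.
\end{lemma}

\begin{proof}
Consider a block on which the cube prescribes exactly $i$ coordinates. Its contribution to the logarithm of the count is at most its length times the corresponding value of $h_i$, by \eqref{eq:type}. Its contribution to $-\log\nu_q$ equals its length times the value of $c_i$, by \eqref{eq:cube}. There are $O(1)$ other blocks that meet the prescribed positions, and each contributes $O(\gamma k)$. Rounding contributes $O(L/\gamma)$, which is $O(\gamma k)$ for large $k$.
\end{proof}

The next lemma is an averaging over scales in the spirit of \cite{KP}.

\begin{lemma}\label{lem:avg}
For a profile $P$ and $L>1$, let $\bar p=(\ln L)^{-1}\int_1^LP(u)\,du/u$. Then
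\[
\min_{1\le t\le L}\frac{H_P(t)}t\le\dim\bar p+O\Big(\frac1{\ln L}\Big),\qquad
\min_{1\le t\le L}\frac{C_P(t)}t\le c(\bar p)+O\Big(\frac1{\ln L}\Big).
\]
\end{lemma}

\begin{proof}
For bounded $\phi$, integration by parts gives
\[
\int_1^L\frac1{t^2}\int_0^{\theta_it}\phi(u)\,du\,dt=\theta_i\int_1^L\phi(u)\frac{du}u+O(\|\phi\|_\infty).
\]
So the averages of $H_P(t)/t$ and $C_P(t)/t$ against $dt/(t\ln L)$ equal those of $\dim P(t)$ and $c(P(t))$, up to $O(1/\ln L)$. Now use that $\dim$ is concave and $c$ is linear.
\end{proof}

\subsection{Properties of the dimension function}
Put $\kappa_i=c_i-h_i$, with $h_0=\kappa_0=0$, and $K_P=C_P-H_P$. The function $\kappa_i$ is a relative entropy, so it is convex and vanishes at $q$. Also $\kappa_i\ge\kappa_{i-1}$, and $h_i-h_{i-1}$ is concave. We have
\begin{equation}\label{eq:HK}
H_P(t)=\sum_i\int_0^{\theta_it}(h_i-h_{i-1})(P(u))\,du,\qquad
K_P(t)=\sum_i\int_0^{\theta_it}(\kappa_i-\kappa_{i-1})(P(u))\,du.
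\end{equation}

The function $\Delta$ is nondecreasing and $1$-Lipschitz. Since $H_P\le C_P$, the choice $t=1$ gives $\Delta(a)\le a$. Lemma~\ref{lem:avg} gives $\Delta(a)\le\dim p_*$. The constant profile $q$ shows that
\begin{equation}\label{eq:small}
\Delta(a)=a\qquad\text{for }a\le\dim q.
\end{equation}
The function $g$ is concave and upper semicontinuous on $(-\infty,a_{\max}]$, hence continuous there.

We shall use two ways of continuing a profile beyond level one. Let $r\in\Upsilon$ have positive entries. Define $P^r(u)$ to have the same marginal as $P(u)$ on the coordinates $i$ with $\theta_i\ge u$, and to have the conditional law of $r$ on the remaining coordinates. This does not change $H_P$ or $C_P$ on $(0,1]$. By \eqref{eq:HK}:
\begin{itemize}
\item[(C1)] $K_{P^q}$ is constant on $[1,\infty)$, and $H_{P^q}$ has slope $\dim q$ on $[1/\theta_d,\infty)$.
\item[(C2)] If $\Lambda$ has uniform fibres, we may take $p_*$ uniform on $Q$. Then $H_{P^{p_*}}$ has slope $\dim p_*$ on $[1,\infty)$.
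\end{itemize}

The following lemma adapts the slow interpolation of \cite{BR}. It is used for both bounds.

\begin{lemma}\label{lem:cut}
For every $\eps>0$ there is $\delta>0$ with the following property. Suppose that $s\le\dim p_*$ and $\DD_a(P,t)\ge s$ for $t\in[\delta,1/\delta]$. Then there is a profile $P'$, with finitely many steps and equal to $p_*$ near $0$ and $\infty$, such that
\[
C_{P'}(1)\le C_P(1)+\eps\qquad\text{and}\qquad\DD_a(P',t)\ge s-\eps\quad\text{for all }t>0.
\]
\end{lemma}

\begin{proof}
Fix a small $\lambda>0$. If $\delta$ is small enough, there is $\chi:(0,\infty)\to[0,1]$ which equals $1$ on $[\lambda,1/\lambda]$, vanishes outside $[\delta,1/\delta]$, and satisfies $|\chi(u)-\chi(t)|\le\lambda$ for $\lambda t\le u\le t$. One can take $\chi$ piecewise linear in $\log u$. Put $P''=\chi P+(1-\chi)p_*$. Then $C_{P''}(1)=C_P(1)+O(\lambda)$, and by concavity
\[
H_{P''}(t)\ge\chi(t)H_P(t)+(1-\chi(t))\,t\dim p_*-O(\lambda t).
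\]
If $t\ge1$ and $\chi(t)<1$, then $t>1/\lambda$, so $(C_P(1)-a)^+=O(\lambda t)$. Hence, for all $t$,
\[
\DD_a(P'',t)\ge\chi(t)\DD_a(P,t)+(1-\chi(t))\dim p_*-O(\lambda)\ge s-O(\lambda).
\]
Let $P'$ be the average of $P''$ on each interval $((1+\lambda)^j,(1+\lambda)^{j+1}]$. Over a complete interval, the integral of $h_i$ does not decrease and that of $c_i$ does not change. The incomplete intervals in the definitions of $H(t)$ and $C(t)$ contribute $O(\lambda t)$. It remains to take $\lambda$ small.
\end{proof}

Our last lemma says that in two situations the optimal profile suffers no loss. It is needed only for Theorem~\ref{thm:EP}(2).

\begin{lemma}\label{lem:noloss}
Suppose that $\Lambda$ has uniform fibres or is a carpet, and let $a\ge\dim q$. Then
\[
\Delta(a)=\sup\Big\{\inf_{t>0}H_P(t)/t:\ C_P(1)\le a\Big\}.
\]
\end{lemma}

\begin{proof}
The right side is at most $\Delta(a)$, and the constant profile $q$ shows that it is at least $\dim q$. So fix $s$ with $\dim q<s<\Delta(a)$. Call $P$ \emph{feasible} if $\DD_a(P,t)\ge s$ for all $t$. Equivalently,
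\begin{align}
H_P(t)&\ge st&&(t>0),\label{eq:f1}\\
H_P(t)-H_P(1)+a-K_P(1)&\ge st&&(t\ge1).\label{eq:f2}
\end{align}
Feasible profiles exist, and they satisfy $K_P(1)\le a-s$. We need a profile with \eqref{eq:f1} and $C_P(1)\le a$.

\smallskip
\textbf{Case I: uniform fibres.} Take a feasible $P$ and replace it by $P^q$. By (C1) there is a first $t_0\ge1$ with $H_P(t_0)=st_0$, and
\[
C_P(t_0)=st_0+K_P(1)\le st_0+a-s\le at_0.
\]
The profile $u\mapsto P(t_0u)$ therefore has $C(1)\le a$ and $H(t)\ge st$ for $t\le1$. Continue it as in (C2).

\smallskip
\textbf{Case II: carpets.} Put $\tau=1/\theta_2>1$ and $w=h_2-h_1$. Call a profile \emph{$\tau$-adic} if it has a constant value $p_j$ on each $I_j=(\tau^{-j-1},\tau^{-j}]$, $j\in\mathbb Z$. For such a profile, $H$ and $K$ are affine on $I_j$, with slopes
\begin{equation}\label{eq:slopes}
h_1(p_j)+\frac{w(p_{j+1})}\tau\qquad\text{and}\qquad\kappa_1(p_j)+\frac{(\kappa_2-\kappa_1)(p_{j+1})}\tau.
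\end{equation}
Averaging any profile over the $I_j$ preserves $C(1)$ and does not decrease any $H(\tau^j)$. In particular it preserves feasibility. By compactness of $\Upsilon^{\mathbb Z}$, there is a feasible $\tau$-adic profile $P=(p_j)$ with minimal $K_P(1)$. We claim that $C_P(1)\le a$.

Suppose not. Then $H_P(t)-st\ge C_P(1)-a>0$ for all $t\ge1$. Thus \eqref{eq:f1} for $t\geq1$ survives every sufficiently small change of $P$ on $(0,1]$.

Let $V$ be the minimum of $K(1)$ over all profiles with $H(t)\ge st$ on $(0,1]$. By averaging and compactness, it is attained by a $\tau$-adic profile. We have $V>0$, since $K(1)=0$ forces the value $q$ on $(0,1/\tau]$, and $\dim q<s$. Rescaling shows that, for every profile,
\begin{equation}\label{eq:V}
H(t)\ge st\text{ on }(0,t_0]\quad\Longrightarrow\quad K(t_0)\ge t_0V.
\end{equation}

First we show that
\begin{equation}\label{eq:step1}
K_P(1/\tau)=V/\tau\qquad\text{and}\qquad(\kappa_2-\kappa_1)(p_1)=0.
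\end{equation}
Rescale the minimiser of $V$ to level $1/\tau$, give it the conditional law of $q$ in the second coordinate on $I_1$, and set it equal to $P$ on $(1/\tau,\infty)$. The resulting profile $P^\circ$ has $H(t)\ge st$ for $t\le1/\tau$, and
\[
K_{P^\circ}(1)=V/\tau+(1-1/\tau)\kappa_1(p_0).
\]
If \eqref{eq:step1} failed, this would be less than $K_P(1)$, by \eqref{eq:slopes} and \eqref{eq:V}. Move $P$ slightly towards $P^\circ$. This preserves \eqref{eq:f1}, by concavity for $t\le1/\tau$, by the slack for $t\ge1$, and by linear interpolation in between. It leaves $H(t)-H(1)$ unchanged for $t\geq1$, and it decreases $K(1)$ by convexity. This contradicts minimality.

Applying \eqref{eq:V} with $t_0=1$ and $t_0=\tau^{-2}$, and using \eqref{eq:slopes} and \eqref{eq:step1}, we get
\begin{equation}\label{eq:step2}
\kappa_1(p_1)\le V\le\kappa_1(p_0).
\end{equation}
Moreover, $H_P(1/\tau)=s/\tau$. Otherwise, after replacing $p_0$ by $q$, the hypothesis of \eqref{eq:V} would hold for some $t_0\in(1/\tau,1)$ with $K(t_0)=V/\tau$, which is impossible. Since $H_P(1)>s$, it follows that
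\begin{equation}\label{eq:step3}
h_1(p_0)+w(p_1)/\tau>s.
\end{equation}

If $w(p_0)\ge w(p_1)$, then $\dim p_0>s$ by \eqref{eq:step3}. Move $p_0$ slightly towards $q$, and use the new vector on all of $(1/\tau,\infty)$. Then $K(1)$ decreases, $H(1)$ stays above $s$, and $H$ has slope greater than $s$ on $[1,\infty)$. The new profile is feasible, a contradiction.

If $w(p_0)<w(p_1)$, take $p'=(1-\eps)p_1+\eps q$ with $\eps>0$ so small that $w(p')>w(p_0)$. By \eqref{eq:step2}, $\kappa_1(p')<\kappa_1(p_0)$. Move $p_0$ slightly towards $p'$. Then $K(1)$ decreases and $w(p_0)$ does not decrease. Hence $H(t)-H(1)$ does not decrease for $t\ge1$. The new profile is again feasible, a contradiction.
\end{proof}

\section{Lower bounds}\label{sec:lb}

In this section and the next we assume (A1)--(A3). The functions $\Delta$ and $g$ are those of the vector $q$ in (A2).

\begin{prop}\label{prop:lb}
Let $a>0$ and $a'>a+\eta$, and let $P$ be a profile with $s:=\inf_t\DD_a(P,t)>0$. Then $\dim_H\pi\Gamma_{a'}\ge s$ almost surely. If $C_P(1)\le a$, then also $F_\mu(a')\ge s$.
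\end{prop}

\begin{proof}
Fix $0<\eps<\min\{s/8,\,a'-a-\eta\}$. Apply Lemma~\ref{lem:cut} and round the values of the resulting profile to $m$-types, with $m$ large. We obtain a step profile, still called $P$, whose values are $m$-types, such that
\[
\inf_t\DD_a(P,t)\ge s-\eps\qquad\text{and}\qquad\eps_m<\eps.
\]
The value $C_P(1)$ has increased by at most $\eps$. The profile equals a fixed type $p^\circ$ outside some interval $[\delta,1/\delta]$, and we may assume that $\delta<1$ and $\delta\log\#Q<s/2$.

Choose integers $k_1<k_2<\cdots$ with $k_l/k_{l+1}\to0$ such that the intervals $[\delta k_l,k_l/\delta]$ are disjoint. Put $p^{(j)}=P(jm/k_l)$ if $jm$ lies in the $l$th interval, and $p^{(j)}=p^\circ$ otherwise. Let $X$ be the corresponding set.

For $\delta k_l\le k<\delta k_{l+1}$, the profiles $\widetilde P(u)$ and $P(u/k_l)$ agree on $(0,k]$ outside a set of length $O(k_{l-1})=o(k)$. By Lemma~\ref{lem:tree},
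\begin{equation}\label{eq:Z}
\log Z_k\ge k_lH_P(k/k_l)-\eps k-o(k)\qquad(\delta k_l\le k<\delta k_{l+1}).
\end{equation}
Each vertex $R$ of level $k_l$ is a union of cubes of level $k_l$, so by Lemma~\ref{lem:tree} and (A2),
\begin{equation}\label{eq:mass}
\tm(R)\ge N^{-k_l(C_P(1)+\eta+o(1))}.
\end{equation}
Thus $\dim_H\pi X\ge s-2\eps$, and $\mu$ has lower local dimension at most $C_P(1)+\eta$ at every point of $\pi X$. Letting $\eps\to0$ proves the second assertion.

For the first assertion we prune the tree. Put $\ell=(C_P(1)-a)^+$. Let $r_l$ be the largest $r\le k_l$ with $Z_{k_l}/Z_r\ge N^{\ell k_l}$. By \eqref{eq:Z},
\[
\log Z_{k_l}-\ell k_l\ge(s-2\eps-o(1))k_l.
\]
By the choice of $\delta$, for large $l$ the number $r_l$ exists and $r_l\ge\delta k_l$. Since degrees are bounded,
\begin{equation}\label{eq:loss}
\log(Z_{k_l}/Z_{r_l})=\ell k_l+O(1).
\end{equation}

For a vertex $R$ of level $r_l$, let $A(R)$ be the union of its descendants of level $k_l$. By \eqref{eq:mass} and \eqref{eq:loss},
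\[
\tm(A(R))\ge N^{-k_l(a+\eta+o(1))}.
\]
Fix $a_1\in(a+\eta,a')$. By Lemma~\ref{lem:hit}, almost surely, for all large $l$, every $A(R)$ contains a point $\omega^n$ with $N^{a_1k_l}/2<n\le N^{a_1k_l}$.

For each such $l$ and each $R$, keep one descendant of level $k_l$ containing such a point, and delete the others. What remains is a homogeneous subtree. Its boundary lies in $\Gamma_{a'}$, by \eqref{eq:coarse} and because $a_1<a'$.

It remains to count the vertices of this subtree. The prunings before the $l$th reduce $\log Z_k$ by $O(k_{l-1})$, which is $o(k)$ for $k\ge\delta k_l$. Hence \eqref{eq:Z} and \eqref{eq:loss} give
\[
\log Z'_k\ge
\begin{cases}
k_lH_P(k/k_l)-\eps k-o(k),&\delta k_l\le k\le r_l,\\
k_l\big(H_P(k/k_l)-\ell\big)-\eps k-o(k),&k_l\le k<\delta k_{l+1}.
\end{cases}
\]
In both ranges, $\log Z'_k\ge(s-2\eps-o(1))k$. For $r_l\le k\le k_l$ we have $Z'_k=Z'_{k_l}$, so the same bound holds. Lemma~\ref{lem:tree} gives $\dim_H\pi\Gamma_{a'}\ge s-2\eps$. Let $\eps\to0$ along a sequence.
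\end{proof}

\begin{prop}\label{prop:lbc}
If $a+\eta<a_{\max}$, then almost surely $\Lambda\setminus E_a$ is nonempty and has dimension at least $g(a+\eta)$.
\end{prop}

\begin{proof}
Take $p$ with positive entries and $c(p)>a+\eta$. Such vectors have $\dim p$ arbitrarily close to $g(a+\eta)$. For $\nu_p$-almost every $\xi$, the law of large numbers and \eqref{eq:cube} give $\nu_q(R_k(\xi))=N^{-k(c(p)+o(1))}$.

In each coordinate that is not constant on $Q$, the run of equal digits of $\xi$ starting at position $n$ has length $o(n)$, for $\nu_p$-almost every $\xi$. So $\pi\xi$ is at distance at least $N^{-k-o(k)}$ from the projection of every other cube of level $k$. By (A2),
\[
\mu(B(\pi\xi,r))\le r^{c(p)-\eta-o(1)}.
\]
Hence $\sum_n\mu(B(\pi\xi,n^{-1/a}))<\infty$. By (A1), the Borel--Cantelli lemma and Fubini's theorem, almost surely $\pi_*\nu_p(E_a)=0$. Therefore $\dim_H(\Lambda\setminus E_a)\ge\dim p$.
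\end{proof}

\section{Upper bounds}\label{sec:ub}

\begin{prop}\label{prop:ub}
For every $a>0$, almost surely $\dim_H\pi\Gamma_a\le\Delta(a+\eta)$. If $\Lambda$ has uniform fibres, the same bound holds for $E_a$.
\end{prop}

\begin{proof}
Both sets lie in $\Lambda$, so we may assume that $\Delta(a+\eta)<\dim p_*$. Choose $s<\dim p_*$ and $\eps>0$ with $s-2\eps>\Delta(a+\eta)$. Let $\delta$ be given by Lemma~\ref{lem:cut}. By that lemma, every profile $P$ has some $t(P)\in[\delta,1/\delta]$ with
\begin{equation}\label{eq:tP}
\DD_{a+\eta}(P,t(P))<s-\eps.
\end{equation}
If $\Lambda$ has uniform fibres, we can choose $t(P)\le1$. Indeed, apply the above to $P^{p_*}$. By (C2), if its dimension function is below $s-\eps$ at some $t>1$, then it is also below $s-\eps$ at $t=1$.

We use empirical profiles with $L\ge1/\delta$ and a small $\gamma$. Call a cube of level $k$ \emph{visited} if it contains $\omega^n$ for some $n\le N^{a(k+1)}$. For an empirical profile $P$, put $t=t(P)$. Let $\mathcal C_k(P)$ be the family of cubes of level $\lfloor tk\rfloor$ which meet $\Sigma_k(P)$ and which, if $t\ge1$, lie in a visited cube of level $k$.

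By (A1), (A2) and Lemma~\ref{lem:count}, a cube of level $k$ that meets $\Sigma_k(P)$ is visited with probability at most
\[
N^{-k((C_P(1)-a-\eta)^+-O(\gamma))}.
\]
Together with Lemma~\ref{lem:count} and \eqref{eq:tP}, this gives
\[
\mathbb E\,\#\mathcal C_k(P)\le N^{k(t\DD_{a+\eta}(P,t)+O(\gamma))}\le N^{k(st-\eps\delta+O(\gamma))}.
\]
Choose $\gamma$ so that the error term is less than $\eps\delta/2$. There are only polynomially many profiles for each $k$. Writing $\mathcal C_k=\bigcup_P\mathcal C_k(P)$, we conclude that almost surely
\[
\sum_k\sum_{R\in\mathcal C_k}N^{-s\cdot\operatorname{level}(R)}<\infty.
\]
If $R_k(\xi)$ is visited, then $\xi$ belongs to a member of $\mathcal C_k(P_{\xi,k})$. So every point of $\Gamma_a$ is covered by $\mathcal C_k$ for infinitely many $k$, and $\dim_H\pi\Gamma_a\le s$.

Suppose now that $\Lambda$ has uniform fibres and $\dist(y,x_n)<n^{-1/a}$. Put $k=\lfloor a^{-1}\log n\rfloor$. Then $\omega^n$ lies in some $R\in\mathcal C_k$ of level $j\le k$, and $y$ is within $N^{-j}$ of $\pi R$. These neighbourhoods have diameter $O(N^{-j})$, so the same sum shows that $\dim_HE_a\le s$.
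\end{proof}

\begin{prop}\label{prop:ubc}
Let $a>0$. If $a-\eta>a_{\max}$, then almost surely $E_a=\Lambda$. Otherwise, almost surely $\dim_H(\Lambda\setminus E_a)\le g(a-\eta)$.
\end{prop}

\begin{proof}
Fix a small $\eps>0$. Apply Lemma~\ref{lem:hit} to the cubes of level $k$ with $\tm$-measure at least $N^{-(a-2\eps)k}$, using times up to $N^{(a-\eps)k}$. By \eqref{eq:compare} and (A2), almost surely every $\xi$ with $\pi\xi\notin E_a$ satisfies
\[
\nu_q(R_k(\xi))\le N^{-(a-\eta-2\eps)k}\qquad\text{for all large }k.
\]
Take $L$ large and $\gamma$ small. By Lemma~\ref{lem:count}, for large $k$ the profile $P=P_{\xi,k}$ has $C_P(t)\ge(a-\eta-3\eps)t$ on $[1,L]$. Lemma~\ref{lem:avg} then gives a vector $\bar p$ and some $t(P)\in[1,L]$ with
\[
c(\bar p)\ge a-\eta-4\eps,\qquad H_P(t(P))\le(\dim\bar p+\eps)\,t(P).
\]
If $a-\eta>a_{\max}$ and $\eps$ is small, no such $\bar p$ exists, so $E_a=\Lambda$.

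Otherwise, cover each such class $\Sigma_k(P)$ by cubes of level $\lfloor t(P)k\rfloor$. By Lemma~\ref{lem:count}, summing over $P$ and $k$ gives
\[
\dim_H(\Lambda\setminus E_a)\le g(a-\eta-4\eps)+2\eps.
\]
Let $\eps\to0$ along a sequence.
\end{proof}

\section{Remaining proofs}\label{sec:rem}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:gibbs} and \ref{thm:symb}]
First let $\tm=\nu_q$, so that $\eta=0$. Apply the four propositions for all rational parameters. The sets $E_a$ and $\Gamma_a$ increase with $a$, and $\Delta$ and $g$ are continuous. Together with \eqref{eq:compare}, this proves Theorem~\ref{thm:main} and the Bernoulli case of Theorem~\ref{thm:symb}.

Now assume \eqref{eq:QB}, and put $\eta_m=(\log D)/m$. Passing to the digit set $Q^m$ preserves separation and uniform fibres, and does not change $E_a$. By \eqref{eq:coarse}, the new set $\Gamma_a$ lies between the old sets $\Gamma_{a-\eps}$ and $\Gamma_{a+\eps}$, for every small $\eps>0$. Since $\Delta_m$ is $1$-Lipschitz and $\Delta_m(a)\le a$, Lemma~\ref{lem:hyp} and Propositions~\ref{prop:lb} and \ref{prop:ub} give, almost surely,
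\[
|\dim_H\pi\Gamma_a-\Delta_m(a)|\le\eta_m\qquad\text{for all }a\text{ and }m.
\]
This proves the convergence of $\Delta_m$, with the stated rate, and Theorem~\ref{thm:symb}. The assertions about $\dim_HE_a$ follow from \eqref{eq:compare} and Proposition~\ref{prop:ub}.

By Propositions~\ref{prop:lbc} and \ref{prop:ubc}, the number $\inf\{a:E_a=\Lambda\}$ is almost surely within $\eta_m$ of $a_{\max,m}$. Hence $a_{\max,m}$ converges to it. For $a$ below the limit and $m$ large, the same propositions give
\[
g_m(a+\eta_m)\le\dim_H(\Lambda\setminus E_a)\le g_m(a-\eta_m).
\]
The $g_m$ are concave with values in $[0,d]$, so they are uniformly Lipschitz near $a$. Therefore $g_m(a)\to\dim_H(\Lambda\setminus E_a)$. Monotonicity and continuity again allow us to treat all $a$ at once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EP}(2)]
We know that $\dim_HE_a=\Delta(a)$, so we must show that $\Delta=\overline F_\mu$.

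Suppose that the lower local dimension of $\mu$ at $y$ is at most $a$, and let $\eps>0$. For infinitely many $k$, one of the $O(1)$ cubes of level $k$ whose projections meet $B(y,N^{-k})$ has $\tm$-measure at least $N^{-(a+\eps)k}$. By Lemma~\ref{lem:hit}, almost surely every such $y$ lies in $E_{a+3\eps}$. Thus $F_\mu\le\Delta$. As $\Delta$ is nondecreasing and $1$-Lipschitz, $\overline F_\mu\le\Delta$.

Conversely, work with the digit set $Q^m$ and its vector $q$. For $a\ge\dim q$, Lemma~\ref{lem:noloss} and Proposition~\ref{prop:lb} give $F_\mu(a')\ge\Delta_m(a)$ whenever $a'>a+\eta_m$. Hence
\[
\overline F_\mu(a)\ge\Delta_m(a)-\eta_m.
\]
This extends to $a<\dim q$ by \eqref{eq:small} and the Lipschitz property of $\overline F_\mu$. Let $m\to\infty$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Failure of the multifractal formula on the two-torus}
Let $N_1=2$, $N_2=3$ and $\theta=\theta_2$, and use all six digits. Put $q(0,0)=2/7$, and give each other digit the weight $1/7$. The column weights are $q|_1=(4/7,3/7)$. Define
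\[
\Phi(\beta)=\theta\log(2^\beta+5)+(1-\theta)\log(4^\beta+3^\beta)-\beta\log7.
\]
This function is strictly convex. As $\beta$ decreases from $1$ to $0$, the value $-\Phi'(\beta)$ increases from $\dim\mu$ to $c(p_*)=a_*$. The next proposition proves Theorem~\ref{thm:EP}(1).

\begin{prop}
For this measure, almost surely $\dim_HE_a=\min_{0\le\beta\le1}(\beta a+\Phi(\beta))$ for all $a>0$. This is strictly greater than $f_\mu(a)$ for $\dim\mu<a<a_*$.
\end{prop}

\begin{proof}
Let $\beta\in[0,1]$. We have $x^+\ge\beta x$, and $h_i(p)-\beta c_i(p)\le\log\sum(q|_i)^\beta$. Hence $\DD_a(P,1)\le\beta a+\Phi(\beta)$ for every profile, which is the upper bound. It is attained for $a\le\dim\mu$ by \eqref{eq:small}, and for $a\ge a_*$ by the constant profile $p_*$.

Now let $a=-\Phi'(\beta)$ with $0<\beta<1$. On $(0,\theta]$ let $P=p$, where $p$ is proportional to $q^\beta$. On $(\theta,1]$ let $P=p'$, where $p'|_1$ is proportional to $(4^\beta,3^\beta)$. Continue as in (C2). Then
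\[
C_P(1)=a,\qquad H_P(1)=\beta a+\Phi(\beta).
\]
The marginal $p|_1$ is proportional to $(2^\beta+2,3)$. By strict concavity of $x^\beta$,
\begin{equation}\label{eq:jensen}
1<\frac{2^\beta+2}3<\Big(\frac43\Big)^\beta.
\end{equation}
So $h_1(p')<h_1(p)$. The slope of $H_P$ is $\dim p$ on $(0,\theta]$, is smaller on $(\theta,1]$, and equals $2$ afterwards. Thus $H_P(t)/t$ is minimal at $t=1$, and $\Delta(a)=\beta a+\Phi(\beta)$.

The multifractal spectrum was computed by King \cite{K} under a separation condition, and by Jordan and Rams \cite{JR} in general. For $a$ in the interior of its domain, it is $f_\mu(a)=\inf_{\beta\in\mathbb R}(\beta a+\Psi(\beta))$, where
\[
\Psi(\beta)=\log\sum_x\Big(\sum_yq(x,y)\Big)^{\beta(1-\theta)}\Big(\sum_yq(x,y)^\beta\Big)^\theta.
\]
H\"older's inequality gives $\Psi\le\Phi$. By \eqref{eq:jensen}, the inequality is strict on $(0,1)$.
\end{proof}

\subsection{Failure of the Ekstr\"om--Persson formula in dimension three}
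Let $N=2^{32}$ and $(N_1,N_2,N_3)=(N,N^8,N^{64})$. Put
\[
G=\{1\}\times\{0,\dots,N^4-1\}\times\{0,\dots,N^{16}-1\},\qquad Q=G\cup\{(0,0,0)\}.
\]
Give each digit of $G$ the weight $N^{-21}$, and give $(0,0,0)$ the weight $1-1/N$. The sponge is separated. The next proposition proves Theorem~\ref{thm:EP}(3).

\begin{prop}
For this measure, almost surely
\[
\dim_HE_{2/5}\ge\frac14>\frac1{32}+\frac15\ge\overline F_\mu(2/5).
\]
\end{prop}

\begin{proof}
Let $P$ be the uniform vector on $G$ for $u\in(0,1/8]\cup(1,\infty)$, and the point mass at $(0,0,0)$ for $u\in(1/8,1]$. For the uniform vector on $G$,
\[
(h_1,h_2,h_3)=(0,4,20),\qquad(c_1,c_2,c_3)=(1,5,21).
\]
By \eqref{eq:HK}, the slope of $H_P$ is $3/4$ on $(0,1]$, $1/4$ on $(1,8]$, $1/2$ on $(8,64]$ and $3/4$ afterwards. Also
\[
C_P(1)=\frac{21}{64}+5\cdot\frac7{64}-\frac78\log\Big(1-\frac1N\Big)<\frac9{10}.
\]
For $a=2/5$ the loss is therefore at most $1/2$, and $H_P(t)-1/2\ge t/4$ for $t\ge1$. Thus $\Delta(2/5)\ge1/4$.

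We bound $F_\mu$ directly. For $\xi\in\Sigma$, let $U$ be the number of positions $n\le k$ with $\xi_n\in G$, and let $U'$ be the number of such positions $n\le k/8$. By \eqref{eq:cube},
\[
\nu_q(R_k(\xi))\le N^{-(U+4U')}.
\]
The first coordinates of $\xi_1,\dots,\xi_{8k}$ can be chosen in $2^{8k}$ ways, and they determine $U$ and $U'$. Each choice corresponds to exactly $N^{4U+16U'}$ cubes of level $8k$. Hence the set of $\xi$ with $\nu_q(R_k(\xi))\ge N^{-bk}$ is covered by at most
\[
2^{8k}N^{4bk}=N^{8k(1/32+b/2)}
\]
cubes of level $8k$.

By \eqref{eq:sep}, a point with lower local dimension less than $b$ is the projection of a sequence that belongs to this set for infinitely many $k$. Therefore $F_\mu(b)\le1/32+b/2$ for all $b\ge0$. The right side is increasing and $1$-Lipschitz, so it also bounds $\overline F_\mu(b)$.
\end{proof}

\end{document}
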